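\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pn}[1]{\lVert #1\rVert_{*}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\Disc}{\operatorname{disc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pstar}{\mathcal P^{*}}

\title{A short proof of linear hereditary quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yue (arXiv:2610.39317) proved the conjecture of Conlon, Fox and Sudakov
that the edge discrepancy of a graph is at most a constant multiple of
its hereditary counting error for any fixed graph \(H\) with an edge.
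We give a short elementary proof of the full theorem. Three tests of
the counting hypothesis bound, in turn, the signed densities of a
two-edge path, a triangle and an edge. Together they give a local
estimate with a quadratic remainder for every \(H\). Neither
Grothendieck's inequality nor any spectral estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. We fix a density
\(p\in(0,1)\) and a graph \(H\) on \([r]=\{1,\ldots,r\}\) with
\(m\ge1\) edges. Given an \(n\)-vertex graph \(G\) and
\(S\subseteq V(G)\), write \(N_H(G[S])\) for the number of injective
homomorphisms from \(H\) to \(G[S]\). The hereditary counting property
\(\Pstar_{H,p}(\delta)\) is the requirement that
\begin{equation}\label{eq:hereditary}
 \bigl|N_H(G[S])-p^m|S|^r\bigr|\le\delta n^r
 \qquad\text{for all }S\subseteq V(G).
\end{equation}
We measure the distribution of edges by
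\[
 \Disc_p(G)=\frac1{n^2}\max_{A,B\subseteq V(G)}
 \bigl|e_G(A,B)-p|A||B|\bigr|,
\]
where \(e_G(A,B)\) is the number of adjacent pairs in \(A\times B\).

Following the work of Chung, Graham and Wilson~\cite{CGW} on
quasirandom graphs, Simonovits and S\'os~\cite{SS} used the regularity
lemma to show that \eqref{eq:hereditary} forces \(\Disc_p(G)\) to tend
to zero with \(\delta\). Conlon, Fox and Sudakov~\cite{CFS} obtained a
polynomial bound for all \(H\) and a linear bound for cliques, and they
conjectured that a linear bound always holds. He~\cite{He} proved one
under the stronger hypothesis in which each vertex of \(H\) is assigned
its own set. The conjecture was settled by Yue~\cite{Yue} in the
following form.

\begin{theorem}[Yue {\cite[Theorem~1.1]{Yue}}]\label{thm:main}
For each graph \(H\) with at least one edge and each \(p\in(0,1)\),
there is \(C=C(H,p)>0\) such that
\[
 \Pstar_{H,p}(\delta)\quad\Longrightarrow\quad\Disc_p(G)\le C\delta
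\]
for all \(\delta\ge0\) and all graphs \(G\) on \(n\ge1\) vertices.
This remains true when \(N_H(G[S])\) counts all homomorphisms.
\end{theorem}

Disconnected graphs \(H\) and isolated vertices are allowed.
The main work in~\cite{Yue} is a local estimate
\(d\le c_Hp^{-6m}(\xi+d^{5/4})\), where \(d\) is the discrepancy and
\(\xi\) is a weighted counting error. Its proof estimates five induced
patterns, with the help of Grothendieck's inequality and Schatten
norms. It then inverts a marginal operator and composes two correction
maps by edge substitution. A further argument improves the remainder
to \(d^{3/2}\) for triangle-free \(H\), and to \(d^2\) for girth at
least five.

We replace this work by three short lemmas, which give
\(d\le c_Hp^{-3(m-1)}(\xi+d^2)\) for every \(H\). As in~\cite{Yue},
the theorem then follows by applying the Simonovits--S\'os theorem at
one fixed accuracy. No result of~\cite{Yue} is assumed.

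\medskip
\noindent\textbf{Proof overview.}
Subtract \(p\) from the adjacency matrix, and let \(\sigma\) and
\(\tau\) be the largest weighted densities of a two-edge path and a
triangle in the resulting signed kernel. A graph without isolated
vertices that is not a clique has signed density at most \(\sigma\).
A clique on three or more vertices has signed density at most
\(\tau\). We expand the counting error into signed densities and test
it against the degree deviation, against two edges to one extra
vertex, and against a single positive weight. Up to constant factors,
the three tests give
\[
 \sigma\lesssim\xi+d^2,\qquad
 \tau\lesssim\xi+\sigma,\qquad
 d\lesssim\xi+\sigma+\tau.
\]

Several ingredients come from earlier work. The first test is the
degree-variance computation of~\cite[Lemma~3.2]{Yue}, carried out with
a vertex weight; star terms were grouped earlier by
Lov\'asz~\cite{Lovasz}. Testing against the neighbourhood of an extra
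vertex is an idea of~\cite[Section~2]{CFS}, also used in~\cite{He}.
Conditioning on the vertices outside an induced subgraph, and the fact
that gluing along two vertices destroys cliques, are used
in~\cite[Lemmas~2.5 and~3.5]{Yue}. Our passage to finite graphs
follows~\cite[Section~4]{Yue}. The simplification comes from bounding
the degree variance for \emph{all} weights, so that it controls every
non-clique term, and from the identity~\eqref{eq:triangle}, which
disposes of the cliques.

Section~\ref{sec:tools} sets up the norm in which we work.
Section~\ref{sec:local} proves the local estimate, and
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main}.
Appendix~\ref{sec:threshold} is optional: it shows that the appeal to
Simonovits and S\'os can be replaced by Ramsey's theorem.

\section{Weighted counts and signed kernels}\label{sec:tools}

Let \((\Omega,\mu)\) be a finite probability space, and let
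\(x_0,x_1,\ldots\) be independent points with law \(\mu\).
A \emph{weight} is a function \(\Omega\to[-1,1]\). For a real function
\(P\) of finitely many variables \(x_i\), \(i\in I\), put
\[
 \pn{P}=\max\Bigl|\E\Bigl[P\prod_{i\in I}f_i(x_i)\Bigr]\Bigr|,
\]
where the maximum is over all choices of weights \(f_i\).
This quantity satisfies the triangle inequality. It is unchanged by
renaming variables or by adding variables on which \(P\) does not
depend.

\subsection{Conditioning and polarization}

We use two standard properties of this norm.

\begin{lemma}[Conditioning]\label{lem:conditioning}
Let \(P\) depend only on the variables \(x_i\), \(i\in I\). Let \(M\)
be a product of \([-1,1]\)-valued factors, each involving at most one
of these variables and any number of others. Then
\(\pn{PM}\le\pn{P}\).
\end{lemma}

\begin{proof}
Fix the variables outside \(I\). Each factor of \(M\) can then be
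absorbed into one of the weights \(f_i\), \(i\in I\), so the
conditional expectation has absolute value at most \(\pn{P}\).
Now average over the fixed variables.
\end{proof}

For a function \(P\) of \(x_1,\ldots,x_k\), write
\(P[f]=\E[Pf(x_1)\cdots f(x_k)]\).

\begin{lemma}[Polarization]\label{lem:polarization}
If \(P\) is symmetric in its \(k\) variables, then
\[
 \pn{P}\le\frac{(4k)^k}{k!}\max_{1/2\le f\le1}|P[f]|.
\]
\end{lemma}

\begin{proof}
Given weights \(f_1,\ldots,f_k\), take independent uniform signs
\(s_1,\ldots,s_k\) and set \(f=\frac34+\frac1{4k}\sum_is_if_i\), so
that \(1/2\le f\le1\). Expand \(s_1\cdots s_kP[f]\) multilinearly and
average over the signs. A term survives only if it contains each
\(f_i\) exactly once. By symmetry, the average therefore equals
\(k!(4k)^{-k}\,\E[P\prod_if_i(x_i)]\).
\end{proof}

\subsection{Paths and triangles}

Let \(W\colon\Omega^2\to[0,1]\) be symmetric. Put \(U=W-p\) and
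\(Tg(x)=\int U(x,y)g(y)\,d\mu(y)\). We write \(U_{ij}=U(x_i,x_j)\),
and \(U_J=\prod_{ij\in J}U_{ij}\) for a finite set \(J\) of edges.
We regard \(J\) as a graph without isolated vertices. Define
\[
 d=\pn{U_{12}}=\max_{|g|\le1}\norm{Tg}{1},\qquad
 \sigma=\max_{|g|\le1}\norm{Tg}{2}^2,\qquad
 \tau=\pn{U_{01}U_{02}U_{12}},
\]
where the \(L^1\) and \(L^2\) norms are taken with respect to \(\mu\).
Then \(d\le1\), and \(d^2\le\sigma\) by Cauchy--Schwarz.

\begin{lemma}\label{lem:patterns}
Suppose that \(J\) has at least two edges. Then \(\pn{U_J}\le\tau\) if
\(J\) is a clique, and \(\pn{U_J}\le\sigma\) otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conditioning}, we may replace \(J\) by an induced
subgraph. If \(J\) is a clique, it contains a triangle. If \(J\) is
disconnected, it contains an induced pair of disjoint edges, and
\(\pn{U_{12}U_{34}}=d^2\le\sigma\). In the remaining case, \(J\)
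contains an induced two-edge path, and for any weights \(f_1,f_2,f_3\),
\[
 \bigl|\E[U_{12}U_{13}f_1(x_1)f_2(x_2)f_3(x_3)]\bigr|
 =\Bigl|\int f_1\,(Tf_2)(Tf_3)\,d\mu\Bigr|
 \le\norm{Tf_2}{2}\norm{Tf_3}{2}\le\sigma.
 \qedhere
\]
\end{proof}

\section{The quadratic local estimate}\label{sec:local}

Define the symmetrized counting error and its norm by
\[
 D(x_1,\ldots,x_r)
 =\frac1{r!}\sum_{\pi\in\mathfrak S_r}
   \prod_{uv\in E(H)}W(x_{\pi(u)},x_{\pi(v)})-p^m,
 \qquad \xi=\pn{D}.
\]
Put \(\theta=p^{-(m-1)}\ge1\). The symbol \(C_H\) stands for a
constant that depends on \(H\) alone and may change between
occurrences.

\begin{proposition}\label{prop:local}
Every symmetric \(W\colon\Omega^2\to[0,1]\) on a finite probability
space satisfies
\[
 d\le C_H\theta^3(\xi+d^2).
\]
\end{proposition}

Substituting \(W=p+U\) in the definition of \(D\) gives
\begin{equation}\label{eq:expansion}
 D=\sum_{J\ne\varnothing}c_JU_J,
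 \qquad
 c_J=p^{m-|J|}\Pr\bigl(J\subseteq\pi(E(H))\bigr).
\end{equation}
Here \(J\) runs over the nonempty edge sets on \([r]\), and \(\pi\) is
a uniformly random permutation. The coefficients are nonnegative, and
their sum is \((1+p)^m-p^m\le2^m\). Every single edge has the same
coefficient \(\gamma=mp^{m-1}/\binom r2\).

\subsection{Weighted degree variance}

The first test isolates the stars centred at one vertex. Their total
contribution is bounded below because \(W\) is nonnegative.

\begin{lemma}\label{lem:path}
We have \(\sigma\le C_H\theta(\xi+d^2)\).
\end{lemma}

\begin{proof}
Fix \(f\) with \(1/2\le f\le1\), and put \(\phi=\int f\,d\mu\ge1/2\)
and \(a=Tf/\phi\). Since \(p+a(x)\) is a weighted average of values of
\(W\), we have \(-p\le a\le1-p\). Also \(\norm{a}{1}\le2d\).
Testing \eqref{eq:expansion} with the weights \(a,f,\ldots,f\) gives
\[
 \sum_Jc_JI_J\le\xi,
 \qquad\text{where}\quad
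 I_J=\E[U_J\,a(x_1)f(x_2)\cdots f(x_r)].
\]

Suppose that \(J\) has an edge \(ij\) avoiding vertex \(1\). With all
variables but \(x_i,x_j\) fixed, the expectation is at most
\(d|a(x_1)|\) in absolute value. Hence
\(|I_J|\le d\norm{a}{1}\le2d^2\).

Every other \(J\) is a star centred at \(1\). Each leaf contributes
\(\phi a(x_1)\) and each unused vertex contributes \(\phi\), so
\(I_J=\phi^{r-1}\int a^{|J|+1}\,d\mu\). Conditioning on the vertex
\(v=\pi^{-1}(1)\) in \eqref{eq:expansion}, we see that these stars
contribute in total
\[
 \frac{\phi^{r-1}}r\sum_{v\in V(H)}p^{m-\deg v}
 \int a\bigl((p+a)^{\deg v}-p^{\deg v}\bigr)\,d\mu.
\]
Isolated vertices of \(H\) contribute zero. For \(k\ge1\), the
inequality \(p+a\ge0\) gives
\[
 a\bigl((p+a)^k-p^k\bigr)
 =a^2\sum_{j=0}^{k-1}(p+a)^jp^{k-1-j}\ge p^{k-1}a^2.
\]
As \(H\) has a nonisolated vertex, it follows that
\[
 \frac{p^{m-1}}{r2^{r-1}}\norm{a}{2}^2\le\xi+2^{m+1}d^2.
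\]
Thus \(\norm{Tf}{2}^2\le\norm{a}{2}^2\le C_H\theta(\xi+d^2)\).
An arbitrary weight \(g\) equals \(2(f_+-f_-)\), where
\(f_\pm=(3\pm g)/4\) take values in \([1/2,1]\). The triangle
inequality now gives the bound on \(\sigma\).
\end{proof}

\subsection{Triangles and edges}

The second test joins an extra vertex \(0\) to the vertices \(1\) and
\(2\). This leaves exactly one clique in the expansion.

\begin{lemma}\label{lem:triangle}
We have \(\tau\le C_H\theta(\xi+\sigma)\).
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:expansion} by \(U_{01}U_{02}\) gives
\begin{equation}\label{eq:triangle}
 U_{01}U_{02}D
 =\gamma\,U_{01}U_{02}U_{12}
  +\sum_{J\ne\varnothing,\{12\}}c_JU_{J\cup\{01,02\}}.
\end{equation}
By Lemma~\ref{lem:conditioning}, the left side has norm at most
\(\xi\). Each \(J\) in the sum has a vertex \(i\ge3\), which is not
adjacent to \(0\). So \(J\cup\{01,02\}\) is not a clique, and
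Lemma~\ref{lem:patterns} yields \(\gamma\tau\le\xi+2^m\sigma\).
\end{proof}

The third test recovers the single-edge term.

\begin{lemma}\label{lem:edge}
We have \(d\le C_H\theta(\xi+\sigma+\tau)\).
\end{lemma}

\begin{proof}
Let \(1/2\le f\le1\) and \(\phi=\int f\,d\mu\). The single edges in
\eqref{eq:expansion} contribute \(mp^{m-1}\phi^{r-2}U[f]\) to
\(D[f]\). Lemma~\ref{lem:patterns} bounds all the other terms, so
\[
 mp^{m-1}2^{2-r}\,|U[f]|\le\xi+2^m(\sigma+\tau).
\]
Apply Lemma~\ref{lem:polarization} to \(U\), with \(k=2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Lemmas~\ref{lem:edge}, \ref{lem:triangle} and~\ref{lem:path}, in this
order, give
\[
 d\le C_H\theta(\xi+\sigma+\tau)
  \le C_H\theta^2(\xi+\sigma)
  \le C_H\theta^3(\xi+d^2).
 \qedhere
\]
\end{proof}

\section{From the local estimate to finite graphs}\label{sec:reduction}

Let \(G\) be an \(n\)-vertex graph satisfying
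\(\Pstar_{H,p}(\delta)\) under either counting convention. Take
\(\mu\) uniform on \(\Omega=V(G)\), and let \(W\) be the adjacency
matrix. Indicator functions are weights, so \(\Disc_p(G)\le d\).
The next two lemmas correspond to~\cite[Lemmas~4.1 and~4.3]{Yue}.

\begin{lemma}\label{lem:weighted}
We have \(\xi\le C_H(\delta+1/n)\).
\end{lemma}

\begin{proof}
The points \(x_1,\ldots,x_r\) fail to be distinct with probability at
most \(\kappa=\binom r2/n\). Hence \(|D[\one_S]|\le\delta+\kappa\) for
every \(S\), under either convention. Given \(0\le f\le1\), place each
vertex \(x\) in \(S\) independently with probability \(f(x)\).
For distinct \(x_1,\ldots,x_r\), the mean of \(\prod_i\one_S(x_i)\)
over \(S\) is \(\prod_if(x_i)\). Since \(|D|\le1\), we obtain
\(|D[f]|\le|\E_SD[\one_S]|+\kappa\le\delta+2\kappa\).
Now apply Lemma~\ref{lem:polarization} to \(D\).
\end{proof}

\begin{lemma}\label{lem:finite}
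With \(\alpha=\min\{p,1-p\}\), we have \(1/n\le3d^2/\alpha^2\).
\end{lemma}

\begin{proof}
Choose \(g\colon V(G)\to\{-1,1\}\) uniformly at random. For a fixed
vertex \(x\), the variable \(Z=Tg(x)\) is a linear combination of
independent signs, so \(\E Z^4\le3(\E Z^2)^2\). As \(|U|\ge\alpha\)
everywhere, \(\E Z^2\ge\alpha^2/n\). H\"older's inequality
\((\E Z^2)^3\le(\E|Z|)^2\,\E Z^4\) then gives
\(\E|Z|\ge\alpha/\sqrt{3n}\). Averaging over \(x\) shows that
\(d\ge\E_g\norm{Tg}{1}\ge\alpha/\sqrt{3n}\).
\end{proof}

The theorem of Simonovits and S\'os~\cite{SS} states that, for each
\(\varepsilon'>0\), there is \(\delta'>0\) such that
\(\Pstar_{H,p}(\delta')\) implies \(\Pstar_{K_2,p}(\varepsilon')\) for
all sufficiently large graphs. Changing the counting convention alters
\(\delta'\) by at most \(\binom r2/n\). Moreover, for \(H=K_2\) we have
\(\xi=d\), so Lemma~\ref{lem:weighted} turns the conclusion into
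\(d=O(\varepsilon'+1/n)\). This gives the following statement, which is
also proved directly in Appendix~\ref{sec:threshold}.

\begin{lemma}[Simonovits--S\'os]\label{lem:qualitative}
For each \(\varepsilon>0\), there are \(\delta_0>0\) and \(n_0\ge1\),
depending only on \(H,p,\varepsilon\), such that \(d\le\varepsilon\)
whenever \(\delta\le\delta_0\) and \(n\ge n_0\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:local} and Lemmas~\ref{lem:weighted}
and~\ref{lem:finite}, there is \(Q=Q(H,p)>0\) with
\begin{equation}\label{eq:absorb}
 d\le Q(\delta+d^2).
\end{equation}
Take \(\delta_0,n_0\) from Lemma~\ref{lem:qualitative} with
\(\varepsilon=1/(2Q)\), and let
\(\delta_*=\min\{\delta_0,p^mn_0^{-r}\}\).
If \(\delta\ge\delta_*\), then \(d\le1\le\delta/\delta_*\).

Suppose that \(\delta<\delta_*\). There is no homomorphism from \(H\)
to a single vertex, so \eqref{eq:hereditary} with \(|S|=1\) gives
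\(p^m\le\delta n^r\). This forces \(n>n_0\). Hence \(d\le1/(2Q)\), and
\eqref{eq:absorb} gives \(d\le2Q\delta\). In both cases
\(\Disc_p(G)\le d\le\max\{2Q,\delta_*^{-1}\}\,\delta\).
\end{proof}

The linear order in \(\delta\) is optimal; see~\cite{CFS}
and~\cite[Section~6]{Yue}. As in~\cite{Yue}, the final constant involves
the threshold \(\delta_*\), and we do not claim that it is polynomial
in \(p^{-1}\).

\appendix
\section{The qualitative threshold}\label{sec:threshold}

Proposition~\ref{prop:local} excludes an interval of values of \(d\)
when \(\xi\) is small. We deduce Lemma~\ref{lem:qualitative} by finding
a measure for which \(d\) lies below that interval and moving it
continuously to \(\mu\). The starting measure comes from a weighted
form of the regular-subset lemma of Conlon and
Fox~\cite[Section~5.2]{CF}. As in their proof, we apply Ramsey's theorem
to a regular cylinder in the sense of Duke, Lefmann and
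R\"odl~\cite{DLR}.

\begin{lemma}\label{lem:regular}
For each integer \(\ell\ge2\), there is \(K=K(\ell)\ge1\) with the
following property. For every symmetric \(W\colon\Omega^2\to[0,1]\) on
a finite probability space \((\Omega,\mu)\), there are \(q\in[0,1]\)
and a probability measure \(\nu\le K\mu\) with respect to which
\(\pn{W-q}\le3/\ell\).
\end{lemma}

\begin{proof}
Choose \(k\) so that every \(\ell\)-colouring of the pairs in \([k]\)
has a monochromatic set of size \(\ell\). For sets \(A_1,\ldots,A_k\)
of positive measure, not necessarily disjoint, put
\(\mu_i=\mu(\,\cdot\mid A_i)\) and \(q_{ij}=\int W\,d\mu_i\,d\mu_j\).
Choose the sets to maximize
\[
 2\ell^2\sum_{i<j}q_{ij}^2+\sum_i\log_2\mu(A_i).
\]
Taking every \(A_i=\Omega\) shows that the maximum is nonnegative.
Hence \(\mu(A_i)\ge1/K\) for all \(i\), where \(K=2^{\ell^2k^2}\).
We claim that, for \(i\ne j\) and all weights \(g,h\),
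\begin{equation}\label{eq:regular}
 \Bigl|\int\bigl(W(x,y)-q_{ij}\bigr)g(x)h(y)\,d\mu_i(x)\,d\mu_j(y)\Bigr|
 \le\frac1\ell.
\end{equation}

By bilinearity, assume that \(g,h\) take the values \(\pm1\). Sample
\(x\sim\mu_i\) and \(y\sim\mu_j\) independently. Replace \(A_i\) by
\(A_i\cap\{g=g(x)\}\) and \(A_j\) by \(A_j\cap\{h=h(y)\}\).
Each new density \(q'_{uv}\) has mean \(q_{uv}\), so its square
increases on average by \(\Var q'_{uv}\). A sign has entropy at most
one bit, so the sum of logarithms decreases on average by at most
\(2\). Maximality gives \(\Var q'_{ij}\le\ell^{-2}\). The integral in
\eqref{eq:regular} equals \(\E[(q'_{ij}-q_{ij})g(x)h(y)]\), and the
claim follows by Cauchy--Schwarz.

Divide \([0,1]\) into \(\ell\) equal intervals, and colour \(ij\) by
the interval containing \(q_{ij}\). We obtain a set \(I\) of \(\ell\)
indices and \(q\in[0,1]\) with \(|q_{ij}-q|\le1/\ell\) for distinct
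\(i,j\in I\). Let \(\nu=\ell^{-1}\sum_{i\in I}\mu_i\). The integral of
\((W(x,y)-q)g(x)h(y)\) against \(\mu_i\times\mu_j\) has absolute value
at most \(2/\ell\) if \(i\ne j\), and at most \(1\) if \(i=j\).
Averaging over \(i,j\in I\) proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:qualitative}]
Write Proposition~\ref{prop:local} as \(d\le L(\xi+d^2)\), with
\(L=L(H,p)\ge1\). We may assume that \(\varepsilon\le1/(2L)\). Choose
\(\ell\ge2\) with \(3(1+m\theta)/\ell\le\varepsilon/2\), and take
\(K,q,\nu\) from Lemma~\ref{lem:regular}. By Lemma~\ref{lem:weighted},
we can choose \(\delta_0,n_0\) in terms of \(H,p,\varepsilon\) so that
\(\eta:=K^r\xi<\varepsilon/(2L\theta)\).

For \(0\le t\le1\), let \(d_t\) and \(\xi_t\) be the values of \(d\)
and \(\xi\) for the measure \(\nu_t=(1-t)\nu+t\mu\). Since
\(\nu_t\le K\mu\), the function \(K^{-1}d\nu_t/d\mu\) can be absorbed
into each weight. Thus \(\xi_t\le\eta\).

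Under \(\nu\), replace the \(m\) factors of
\(\prod_{uv\in E(H)}W(x_u,x_v)\) by \(q\), one at a time.
By Lemma~\ref{lem:conditioning}, each replacement changes the
expectation by at most \(3/\ell\). The original expectation is within
\(\xi_0\) of \(p^m\), so \(|q^m-p^m|\le3m/\ell+\eta\).
Since \(|q-p|\le\theta|q^m-p^m|\), we get
\[
 d_0\le\frac3\ell+\theta\Bigl(\frac{3m}\ell+\eta\Bigr)<\varepsilon.
\]
No \(t\) has \(d_t=\varepsilon\), because
Proposition~\ref{prop:local} would then give
\(\varepsilon\le L(\eta+\varepsilon^2)<\varepsilon\).
As \(d_t\) is continuous in \(t\), we conclude that
\(d=d_1<\varepsilon\).
\end{proof}

\begin{thebibliography}{9}

\bibitem{CGW}
F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson,
Quasi-random graphs,
\emph{Combinatorica} \textbf{9} (1989), 345--362.

\bibitem{CF}
D.~Conlon and J.~Fox,
Bounds for graph regularity and removal lemmas,
\emph{Geom. Funct. Anal.} \textbf{22} (2012), 1191--1256.

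\bibitem{CFS}
D.~Conlon, J.~Fox and B.~Sudakov,
Hereditary quasirandomness without regularity,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{164} (2018), 385--399.

\bibitem{DLR}
R.~A.~Duke, H.~Lefmann and V.~R\"odl,
A fast approximation algorithm for computing the frequencies of
subgraphs in a given graph,
\emph{SIAM J. Comput.} \textbf{24} (1995), 598--620.

\bibitem{He}
X.~He,
Linear dependence between hereditary quasirandomness conditions,
\emph{Electron. J. Combin.} \textbf{25} (2018), no.~4, Paper~P4.12.

\bibitem{Lovasz}
L.~Lov\'asz,
Subgraph densities in signed graphons and the local
Simonovits--Sidorenko conjecture,
\emph{Electron. J. Combin.} \textbf{18} (2011), no.~1, Paper~P127.

\bibitem{SS}
M.~Simonovits and V.~T.~S\'os,
Hereditarily extended properties, quasi-random graphs and not
necessarily induced subgraphs,
\emph{Combinatorica} \textbf{17} (1997), 577--596.

\bibitem{Yue}
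J.~Yue,
Linear hereditary quasirandomness,
preprint, arXiv:2610.39317 (2026).

\end{thebibliography}
\end{document}
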